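\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{property}{Property}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Cellular LCH in all dimensions]{Cellular Legendrian contact homology in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

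\begin{abstract}
For a Legendrian $L$ of any dimension in a $1$-jet space whose front has only cusp edges and crossings, we prove that the Legendrian contact homology DGA is stable tame isomorphic to a cellular DGA given by explicit matrix formulas. This holds with coefficients in $\Z/2[\pi_1(L)]$ and, for a connected spin Legendrian over a spin base, with coefficients in $\Z[\pi_1(L)]$.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

This article extends the cellular computation of the Legendrian contact homology (LCH) differential graded algebra (DGA), due to Rutherford and Sullivan \cite{RS1,RS2}, to Legendrians of any dimension and to integral group ring coefficients.

Let $M$ be a closed $n$-manifold, and let $L\subset J^1M$ be a closed Legendrian whose front is simple, i.e.\ has only cusp edges and crossings. The input for the cellular DGA is a cell decomposition $\cE$ of $M$ such that the front has constant type above each cell. There is one generator for each cell and each pair of sheets lying one strictly above the other over that cell. When the generators of a cell $e$ are arranged in a matrix $X_e$, the differential comes from a universal formula. For a triangulation with ordered vertices one may use
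\begin{equation}\label{eq:AW}
dX_{[v_0\cdots v_r]}=\sum_{l=0}^r(-1)^lX_{[v_0\cdots\widehat{v_l}\cdots v_r]}+\sum_{l=0}^r(-1)^lX_{[v_0\cdots v_l]}X_{[v_l\cdots v_r]},
\end{equation}
where the first sum is omitted when $r=0$. Precise definitions appear in Sections \ref{sec:background} and \ref{sec:cellular}.

For $n=2$ and coefficients in $\Z/2$, Theorem 1.1 of \cite{RS2} identifies the cellular DGA with the LCH DGA. Our result is the following.

\begin{theorem}\label{thm:main}
Let $L\subset J^1M$ be a closed Legendrian of any dimension with a generic simple front. Form its cellular DGA from any tame compatible decomposition of $M$ and any cellular formula.
\begin{enumerate}
\item With coefficients in $\Z/2[\pi_1(L)]$, the cellular DGA and the LCH DGA of $L$ are stable tame isomorphic.
\item If $M$ and $L$ are spin and $L$ is connected, then the same holds with coefficients in $\Z[\pi_1(L)]$, for a suitable spin structure on $L$.
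\end{enumerate}
\end{theorem}

Elements of $\pi_1(L)$ do not commute with the generators, so the versions with coefficients in $\Z[H_1(L)]$, $\Z$ or $\Z/2$ follow by specialization. We do not identify the spin structure in (2), but the DGAs of all spin structures are obtained from any one of them by substitutions $\gamma\mapsto\pm\gamma$ in $\pi_1(L)$. Tame compatible decompositions exist after a $C^\infty$-small perturbation of $L$. Legendrians in $J^1\R^n$ are covered by regarding them as Legendrians in $J^1S^n$.

For $n\geq3$, simple fronts are exactly those to which Ekholm's flow tree theorem \cite{Ek} applies, and a front can be made simple by a Legendrian isotopy unless there is a homotopy theoretic obstruction \cite{En,AG}. For $n=2$, the theorem of \cite{RS2} also allows swallowtail points, which we do not treat. These can always be removed when $M$ and $L$ are orientable \cite{En}.

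A simplicial DGA over $\Z$, built like (\ref{eq:AW}) from the Alexander--Whitney coproduct, was defined in all dimensions in \cite{RS3}. There it is related to LCH only for $n\leq2$ and $\Z/2$ coefficients. An extension of \cite{RS2} to $\Z[H_1(L)]$ coefficients, still for surfaces, is stated in \cite{RS4} with the proof deferred to an article in preparation. In arbitrary dimension there are gluing formulas for the LCH DGA \cite{HS,As} and categorical comparisons of Floer theory with sheaves \cite{GPS,Li}. These do not give a presentation of the stable tame isomorphism type in terms of the front.

\subsubsection*{Outline of proof}
As in \cite{RS2}, and earlier in \cite{Fu,Si,HS}, we localize the differential by a Legendrian isotopy. We then avoid enumerating flow trees. Section \ref{sec:local} introduces an isotopic Legendrian $\tL$ whose rigid trees stay near the simplex in which they begin. The linear part of the differential over a simplex is a Morse complex, and its homology is concentrated in the lowest possible degree. Section \ref{sec:low} computes the differential over vertices, which is the only place where trees with more than one edge are counted, and normalizes signs.

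In Section \ref{sec:iso} we build a map from the cellular DGA to the LCH DGA one simplex at a time. Beyond the $1$-skeleton the obstructions vanish for degree reasons. This is the method of acyclic carriers, used as in the appendix by D.~Sullivan to \cite{TZ}; concentration in one degree also drives the comparisons in \cite{GPS,Li}. An algebraic lemma turns the map into a stable tame isomorphism.

Sections \ref{sec:construction}--\ref{sec:trans} construct $\tL$. It is obtained by multiplying the $z$-coordinate by a single positive function on $M$ and then perturbing.

\subsubsection*{Strategies for reading}
Sections \ref{sec:local}--\ref{sec:iso} use $\tL$ only through Properties \ref{pr:nbhd}--\ref{pr:confine}, so the construction can be postponed. A reader interested only in characteristic $2$ can skip Section \ref{ssec:signs} and the proof of Proposition \ref{prop:signs}.

\section{Background}\label{sec:background}

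We give $J^1M=T^*M\times\R$ the contact form $dz-y\,dx$ and write $\pi:J^1M\to M$ for the base projection. Throughout, $\Bbbk$ is $\Z/2$ or $\Z$. When $\Bbbk=\Z$ we assume the hypotheses of Theorem \ref{thm:main} (2).

\subsection{Fronts}
We say that $L$ has a {\bf generic simple front} if the following hold at each $x\in M$.
\begin{itemize}
\item[(F1)] Near each $p\in L$ above $x$, the front is either a graph $z=f_p$ or a cusp edge $z=f_p\pm t_p^{3/2}$, $t_p\geq0$. Here $f_p$ and $t_p$ are smooth near $x$, and $t_p(x)=0$.
\item[(F2)] Group the points above $x$ by their $z$-coordinates, and select one point $p'$ in each group. Then the covectors $dt_p$, together with the covectors $d(f_p-f_{p'})$ for $p\neq p'$ in the group of $p'$, are linearly independent at $x$.
\end{itemize}
Among fronts satisfying (F1), condition (F2) is general position. We write $L^\circ$ for the complement of the cusp edges in $L$. We fix a Maslov potential $\mu:L^\circ\to\Z/m$, where $m$ is the Maslov number. It is locally constant and is larger by $1$ on the upper side of a cusp edge. When $\Bbbk=\Z$, the number $m$ is even.

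\subsection{LCH}
Let $R=\bigoplus_\alpha\Bbbk[\pi_1(L_\alpha)]$, where the sum is over the components of $L$. We join each point of $L$ to the base point of its component, so that every path in $L$ determines an element of $R$. Our DGAs are $\Z/m$-graded and are freely generated over $R$ by finitely many generators, with $R$ in degree $0$ and $\partial R=0$. Each generator $c$ has an upper and a lower endpoint in $L$, and the only relation is $c=1_\alpha c1_\beta$ for the units of the corresponding components.

An {\bf elementary automorphism} changes one generator by $c\mapsto\pm\gamma c\gamma'+w$, where $\gamma,\gamma'$ are paths and $w$ does not involve $c$. In particular, we may move the endpoints of a generator along paths. A {\bf stabilization} adds two generators $c,c'$ with $\partial c=c'$. These operations and relabeling of generators generate {\bf stable tame isomorphism}.

The LCH DGA is generated by the Reeb chords. A chord that is a critical point of index $\ind(c)$ of the difference of two local sheets has degree $\mu(c^+)-\mu(c^-)+\ind(c)-1$. A rigid holomorphic disk with positive puncture $a$, negative punctures $b_1,\dots,b_r$ and boundary arcs $\gamma_0,\dots,\gamma_r$ contributes $\pm\gamma_0b_1\gamma_1\cdots b_r\gamma_r$ to $\partial a$. The stable tame isomorphism type is a Legendrian isotopy invariant \cite{EES2}. [That article uses coefficients in $H_1(L)$, and its proofs apply unchanged to $\pi_1(L)$; see \cite[Section 2.1]{Li}.]

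\subsection{Gradient flow trees}
Fix a metric $g$ on $M$. The {\bf height} of a pair of points $p,q\in L$ above the same point of $M$ is $F=z(p)-z(q)$, and we write $dF=y(p)-y(q)$. A {\bf flow line} is a path in $M$ with a pair of lifts to $L$, of positive height, that follows $-\nabla F$.

A {\bf gradient flow tree} (GFT) is a rooted tree of flow lines. It begins at a Reeb chord, and each output is either a Reeb chord or an {\bf $e$-vertex}, where the two lifts meet at a cusp edge. We follow \cite[Section 2]{RS2}, where external edges may be constant. The lifts of the edges fit together into arcs $\gamma_0,\dots,\gamma_r$ between the chords, and these define a word $w(\Gamma)$ as for disks.

A {\bf descending path} is a concatenation of flow lines along which the height does not increase. Every path in a GFT that leads away from the root is descending.

\begin{theorem}[\cite{Ek}, Theorems 1.1--1.3 and Section 3]\label{thm:Ek}
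Suppose that $L$ has a simple front. After a $C^\infty$-small perturbation, $(L,g)$ is {\bf $1$-regular}: there are no GFTs of negative formal dimension, and those of formal dimension $0$, called {\bf rigid}, are transversally cut out and finite in number. In this case:
\begin{enumerate}
\item The LCH differential can be computed as $\partial a=\sum\pm w(\Gamma)$, summed over the rigid GFTs beginning at $a$.
\item At an internal vertex of a rigid GFT, either an outgoing edge has a lift that starts on a cusp edge (a switch or a $Y_1$-vertex), or a flow line for sheets $(i,j)$ splits into flow lines for $(i,l)$ and $(l,j)$ (a {\bf $Y_0$-vertex}).
\item A GFT from $a$ to $b_1,\dots,b_r$ with only $Y_0$-vertices as internal vertices and with $E$ $e$-vertices has formal dimension
\[
\ind(a)-2-\sum_l(\ind(b_l)-1)+E.
\]
\end{enumerate}
\end{theorem}

\subsection{Signs}\label{ssec:signs}
For $\Bbbk=\Z$ we use two facts about the signs in the differential.
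\begin{itemize}
\item[(S1)] The signs are defined using a spin structure on the Legendrian \cite{EES1}, which may be disconnected \cite{EENS}. The sign of a disk does not depend on components that it does not touch. Up to signs of generators, changing the spin structure by $\xi\in H^1(L;\Z/2)$ amounts to the substitution $\gamma\mapsto(-1)^{\xi(\gamma)}\gamma$; see \cite[Section 4.4]{EES1}.
\item[(S2)] Let $L$ be connected. Let $F$ be the height between two simply connected open subsets of $L^\circ$, each of which projects injectively into a contractible open subset of $M$. After changing signs of generators, the rigid flow lines between critical points of $F$ are counted with the signs of Morse theory.
\end{itemize}
Fact (S2) is the one-edge case of Karlsson's formula \cite[Theorem 1.1]{Ka2}, proved in \cite{Ka1}. [For such a tree the formula is the intersection sign of the unstable and stable manifolds, times a sign determined by index data, times a sign comparing the spin structure with a trivialization coming from $M$. On simply connected sheets the last two factors are absorbed into the generators.]

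\section{Compatible decompositions and the cellular DGA}\label{sec:cellular}

\subsection{Sheets}
A regular CW decomposition $\cE$ of $M$ is {\bf compatible} with $L$ if above each open cell $e$:
\begin{itemize}
\item $L$ is a disjoint union of continuous sections;
\item each section lies either in $L^\circ$ or in the cusp edges; and
\item the height between any two sections has constant sign ($+$, $-$ or $0$).
\end{itemize}
The sections in $L^\circ$ are the {\bf sheets} over $e$, and the others are {\bf cusp sections}. For sheets we write $i\succ j$ if $i$ is strictly above $j$.

We call $\cE$ {\bf tame} if it has a barycentric subdivision $\cT$ whose open simplices are unions of strata of a smooth Whitney stratification $\cW$ of $M$. Subanalytic triangulations are tame \cite[Part I, Chapter 1]{GM}. Compatible ones exist when $M$ and $L$ are real analytic \cite{Ha}, and $L$ can be made real analytic by a small perturbation \cite[Chapter 6]{CE}.

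Every section over $e$ extends continuously to $\bar e$. [Its limit set at a point of $\partial e$ is connected and lies in a finite fiber.] Thus the sections are the cells of a regular CW structure on $L$. Let $e'\leq e$ be a face. By (F1), each sheet over $e'$ is the restriction of exactly one sheet over $e$, which we denote by the same letter. The remaining sheets over $e$ come in pairs $i\succ j$ that restrict to a common cusp section over $e'$. We call these the {\bf cusp pairs at $e'$}.

Let $U(e)$ be the open star of $e$, i.e.\ the union of the open cells having $e$ as a face. The components of $L\cap\pi^{-1}U(e)$ are the open stars of the sections over $e$, so they are contractible. The star of a sheet projects diffeomorphically to $U(e)$. The star of a cusp section consists of cusp points and of two graphs, one strictly above the other, over a common open subset of $U(e)$.

We call the components of $L^\circ\cap\pi^{-1}U(e)$ {\bf extended sheets}. They too are contractible. [In the second case, adding the cusp points to one of the graphs gives a manifold with boundary that is an open star in a subcomplex of $L$.]

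\subsection{Cellular formulas}
Orient the cells of $\cE$, with vertices oriented positively. Let $\widehat T(\cE)$ be the graded algebra of non-commutative power series over $\Bbbk$ in symbols $X_e$ of degree $\dim e-1$.

\begin{definition}
A {\bf cellular formula} is a continuous derivation $d$ of $\widehat T(\cE)$ of degree $-1$ with $d^2=0$ such that $dX_v=X_v^2$ for vertices and, for all cells,
\[
dX_e=\sum_{e'}[e:e']\,X_{e'}+(\text{words of length at least $2$ in the $X_{e'}$ with $e'\leq e$}).
\]
Here $[e:e']$ is the incidence number.
\end{definition}

The cobar formula (\ref{eq:AW}) is an example. For $n=2$ and $\Bbbk=\Z/2$, so are the formulas for polygons in \cite[Section 3]{RS1}.

\subsection{The cellular DGA}
The following definition adds paths to the constructions of \cite{RS1,RS3}. Choose a point $b_e$ in each cell. The algebra $\cC(\cE)$ has one generator $x^e_{i,j}$ for each cell $e$ and each pair of sheets $i\succ j$ over $e$. Its endpoints are $i(b_e)$ and $j(b_e)$, and its degree is $\mu(i)-\mu(j)+\dim e-1$.

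For $e'\leq e$, define a matrix $X^e_{e'}$, with rows and columns indexed by the sheets over $e$, by
\begin{equation}\label{eq:matrix}
(X^e_{e'})_{i,j}=\begin{cases}
x^{e'}_{i,j}&\text{if $i,j$ restrict to sheets over $e'$ with $i\succ j$},\\
u&\text{if $e'$ is a vertex and $(i,j)$ is a cusp pair at $e'$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
In the first case, the endpoints of $x^{e'}_{i,j}$ are moved to $i(b_e)$ and $j(b_e)$ inside the disks $i(\bar e)$ and $j(\bar e)$. In the second, $u$ is the path that runs in $i(\bar e)$ from $i(b_e)$ to the cusp point above $e'$, and then in $j(\bar e)$ to $j(b_e)$.

These entries vanish unless $i\succ j$ over $e$. Hence power series in the $X_{e'}$, $e'\leq e$, can be evaluated at the matrices $X^e_{e'}$, and we denote this evaluation by $\ev_e$. Let $\Theta$ be the diagonal matrix with entries $(-1)^{\mu(i)}$. The differential of $\cC(\cE)$ is defined by
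\[
\Theta\,\partial X^e_e=\ev_e(dX_e).
\]
If the $(i,j)$-entry of a matrix $X$ has degree $\mu(i)-\mu(j)+q$ for all $i,j$, then
\begin{equation}\label{eq:Leibniz}
\Theta\partial(XX')=(\Theta\partial X)X'+(-1)^qX(\Theta\partial X').
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $e''\leq e'\leq e$. The matrix $X^e_{e''}$ is the direct sum of $X^{e'}_{e''}$, with endpoints moved, and of one $2\times2$ summand for each cusp pair at $e'$. This summand is $\left(\begin{smallmatrix}0&u\\0&0\end{smallmatrix}\right)$ if $e''$ is a vertex, with $u$ independent of the vertex, and it is $0$ otherwise. Consequently $\Theta\partial\circ\ev_e=\ev_e\circ d$ and $\partial^2=0$.
\end{lemma}

\begin{proof}
The two sheets of a cusp pair at $e'$ agree over the connected set $\bar e'$. So they form a cusp pair at every face of $e'$, and the paths $u$ at different vertices of $e'$ are homotopic. This proves the description of $X^e_{e''}$.

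The identity $\Theta\partial X^e_{e'}=\ev_e(dX_{e'})$ holds on the first summand by definition. On a $2\times2$ summand the left side is $0$. So is the right side, because products vanish there and the linear part is $u-u$ for an edge and $0$ otherwise. By (\ref{eq:Leibniz}) the identity extends to all power series, and then $\partial^2X^e_e=\ev_e(d^2X_e)=0$.
\end{proof}

\begin{example}
Suppose that the front consists of two sheets over a domain $P\subset M$ that meet only at a cusp edge over $\partial P$. Up to sign, $\partial$ is the cellular boundary map of $(P,\partial P)$, with paths inserted and with a constant term for each end of an edge on $\partial P$. When $P$ is an interval, this gives the familiar $\partial x=\pm(1-t)$ for the unknot.
\end{example}

\section{Computation of LCH, Part 1: The local algebras}\label{sec:local}

In this section we introduce $\tL$, localize its rigid GFTs, and compute the homology of the linear part of the differential.

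Fix $\cE$, $\cT$ and $\cW$ as in the definition of tameness, and take $b_e$ to be the barycenter of $e$. We take the strata of $\cW$ to be connected, and write $S'\leq S$ if $S'\subset\bar S$.

A simplex of $\cT$ has the form $\sigma=[v_0\cdots v_r]$, where $v_l=b_{e_l}$ and $e_0<\dots<e_r$. The open simplex lies in $e_r$ and has the same sheets as $e_r$. The closed simplex $\bar\sigma$ lies in $U_\sigma:=U(e_0)$. We use the same letter for a sheet over $\sigma$ and for the extended sheet over $U_\sigma$ containing it.

For $i\succ j$ over $\sigma$, let $Z_{i,j}\subset\bar\sigma$ be the union of the open faces over which $i,j$ fail to restrict to sheets with $i\succ j$. It is either empty or a closed face $[v_0\cdots v_l]$. We call $(i,j)$ {\bf persistent} if $Z_{i,j}=\emptyset$, and a {\bf cusp pair of $\sigma$} if it is a cusp pair at $v_0$.

\begin{convention}\label{conv:top}
When $\Bbbk=\Z$, in Sections \ref{sec:local} and \ref{sec:low} we add to $L$ an auxiliary component $L_0\cong M$, the $1$-jet of a constant larger than $\max_Lz$. Its sheets are labeled $0$. It is used only to normalize signs.
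\end{convention}

\subsection{The Legendrian $\tL$}

\begin{theorem}\label{thm:tL}
There exist a Legendrian $\tL$ isotopic to $L$, a metric $g$, and compact sets $N_S\subset M$ for $S\in\cW$, such that:
\begin{itemize}
\item the isotopy identifies $\tL$ with $L$ in a way that preserves the base projection and the upper sides of the cusp edges;
\item $(\tL,g)$ is $1$-regular; and
\item Properties \ref{pr:nbhd}--\ref{pr:confine} below hold.
\end{itemize}
\end{theorem}

The proof is given in Sections \ref{sec:construction}--\ref{sec:trans}. Sheets and the relation $\succ$ always refer to $L$. The height $F_{i,j}$ between two extended sheets, and all flow lines, refer to $\tL$. For a closed union of strata $Y$ we put $N(Y)=\bigcup_{S\subset Y}N_S$.

\begin{property}[Neighborhoods]\label{pr:nbhd}
The set $N_S$ meets only strata $S'\geq S$. Each $N(Y)$ is a compact topological $n$-manifold with boundary that contains $Y$ in its interior, and the inclusion $Y\subset N(Y)$ is an isomorphism on integral homology.
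\end{property}

In particular, $N_S\subset U(e)$ when $S\subset e$, and $N(\bar\sigma)\subset U_\sigma$.

\begin{property}[Reeb chords]\label{pr:chords}
Each Reeb chord $c$ has a stratum $S(c)$ such that $\pi(c)$ lies in the interior of $N(Y)$ if $S(c)\subset Y$, and outside $N(Y)$ otherwise. If $S(c)\subset e$, then the upper and lower endpoints of $c$ lie in the stars of two sheets $i\succ j$ over $e$. For a vertex $v$ of $\cT$ and sheets $i\succ j$ over $v$, there is exactly one such chord with $S(c)=v$. It has index $0$, and we denote it by $a^v_{i,j}$.
\end{property}

\begin{property}[Barriers]\label{pr:barrier}
There is $\delta>0$ such that:
\begin{enumerate}
\item if $S\subset e$ and $i\succ j$ over $e$, then $F_{i,j}>\delta$ on $N_S$; and
\item a flow line that meets $\partial N(Y)$ with height at least $\delta$ crosses it from the outside to the inside.
\end{enumerate}
\end{property}

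Since $\pi(c)\in N_{S(c)}$, every Reeb chord has height greater than $\delta$. Therefore \emph{a descending path that starts in $N(Y)$ and ends at a Reeb chord lies in $N(Y)$}.

\begin{property}[Confinement]\label{pr:confine}
For each simplex $\sigma$ there is a compact set $N^+_\sigma\subset U_\sigma$ containing every descending path that starts in $N(\bar\sigma)$. If $(i,j)$ is persistent or a cusp pair of $\sigma$, then $F_{i,j}>0$ at all points of $N^+_\sigma$ above which these extended sheets lie.
\end{property}

\subsection{Localization of GFTs}
Let $(\A,\partial)$ be the LCH DGA of $\tL$, computed as in Theorem \ref{thm:Ek}. We say that a chord $c$ is {\bf carried by} a set that contains $S(c)$.

\begin{lemma}\label{lem:trees}
Let $\Gamma$ be a rigid GFT beginning at a chord carried by $\bar\sigma$. Then $\Gamma$ lies in $U_\sigma$, its output chords are carried by $\bar\sigma$, and its lifts meet the cusp edges only at $e$-vertices. In particular, all internal vertices of $\Gamma$ are $Y_0$-vertices.
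\end{lemma}

\begin{proof}
The first two statements follow from Properties \ref{pr:chords}--\ref{pr:confine}. For the third, suppose that at a point of $\Gamma$ of positive height, with image $x\in M$, one of the two lifts is a cusp point. Let $D$ be the component of $L\cap\pi^{-1}U_\sigma$ containing that point. It is the only point of $D$ above $x$, so the other lift is not in $D$.

The arcs and output chords of the part of $\Gamma$ below this point connect one lift to the other. Hence one of these chords, $b$, has an endpoint in $D$. The path in $\Gamma$ from the root to $b$ is descending and passes through $x$. Thus $x\in N_S$ for some $S\subset\bar\sigma$, and then $\pi(b)\in N(\bar S)$. If $S_x$ is the stratum containing $x$, Properties \ref{pr:nbhd} and \ref{pr:chords} give
\[
S(b)\leq S\leq S_x.
\]
By Property \ref{pr:chords}, $D$ contains a sheet above $S(b)$. So it has two points above every point near $S(b)$, and therefore above the whole cell containing $S_x$. This contradicts the fact that $D$ has one point above $x$.
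\end{proof}

Fix $\sigma=[v_0\cdots v_r]$. Two points in one component of $L\cap\pi^{-1}U_\sigma$ are joined there by a unique homotopy class of paths. We use these paths to move the endpoints of chords, within their extended sheets, to the points above $v_r$, and we omit them from the notation. This is consistent with passing to a face $\tau\leq\sigma$, since $U_\tau\subset U_\sigma$.

For $i\succ j$ over $\sigma$, the {\bf letters of type $(i,j)$} are the following.
\begin{itemize}
\item The chords $c$ carried by $\bar\sigma$ with upper endpoint on $i$ and lower endpoint on $j$. These have {\bf reduced degree} $\ind(c)-1$.
\item If $(i,j)$ is a cusp pair of $\sigma$, the path $u_{i,j}$ from $i(v_r)$ to $j(v_r)$ above $U_\sigma$. It has reduced degree $-1$.
\end{itemize}
By Property \ref{pr:chords}, every chord carried by $\bar\sigma$ is a letter. Let $V_{i,j}=V_{i,j}(\sigma)$ be the free $\Bbbk$-module on the letters of type $(i,j)$, and put
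\[
\A_\sigma(i,j)=\bigoplus_{i=i_0\succ i_1\succ\dots\succ i_l=j}V_{i_0,i_1}\otimes\dots\otimes V_{i_{l-1},i_l},
\]
graded by reduced degree. Multiplication embeds $\A_\sigma(i,j)$ in $\A$, because the chords in a word determine where its letters $u$ occur. If $\tau\leq\sigma$ and $i\succ j$ over $\tau$, then $\A_\tau(i,j)\subset\A_\sigma(i,j)$. [A cusp pair of $\tau$ is also a cusp pair of $\sigma$.]

\begin{proposition}\label{prop:local}
The operator $d=(-1)^{\mu(i)}\partial$ preserves $\A_\sigma(i,j)$, lowers the reduced degree by $1$, and does not shorten words. It satisfies the Leibniz rule for the reduced degree.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:trees}, an arc of a rigid GFT changes its extended sheet only at an $e$-vertex. There it passes from the upper to the lower sheet of a cusp pair. So $w(\Gamma)$ is a word of the required form, with one letter for each output of $\Gamma$. The statement about the degree is Theorem \ref{thm:Ek} (3), and the Leibniz rule follows from (\ref{eq:Leibniz}).
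\end{proof}

\subsection{The linear part}
Let $d_1$ be the part of $d$ that preserves word length. It makes $V_{i,j}$ a complex, and it counts the rigid GFTs that consist of a single edge. Let $\overline V_{i,j}=V_{i,j}/\Bbbk u_{i,j}$ for a cusp pair, and $\overline V_{i,j}=V_{i,j}$ otherwise.

\begin{lemma}\label{lem:Morse}
We have $H_q(\overline V_{i,j}\otimes\Z/2)\cong H_{q+1}(\bar\sigma,Z_{i,j};\Z/2)$. If $\Bbbk=\Z$ and $i\neq0$, the same holds with integer coefficients.
\end{lemma}

\begin{proof}
Write $Z=Z_{i,j}$, and let $Q$ be the closure of $N(\bar\sigma)\setminus N(Z)$. The set $Q$ is covered by the $N_S$ with $S\subset\bar\sigma\setminus Z$. So $F_{i,j}$ is smooth and greater than $\delta$ near $Q$.

By Property \ref{pr:chords}, the critical points of $F_{i,j}$ in $Q$ are exactly the chords of type $(i,j)$, and they lie in the interior of $Q$. By Property \ref{pr:barrier}, all flow lines between them lie in the interior of $Q$, and $(Q,Q\cap N(Z))$ is an index pair for $-\nabla F_{i,j}$. Thus $\overline V_{i,j}$ is the Morse complex of this index pair, with degrees lowered by $1$. [The required transversality is part of $1$-regularity, and for the signs we use (S2).] Its homology is that of $(N(\bar\sigma),N(Z))$; see \cite[Section 3]{Sa}. Now apply Property \ref{pr:nbhd}.
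\end{proof}

Note that $H_*(\bar\sigma,Z_{i,j})$ is the homology of a point for a persistent pair and vanishes for all other pairs.

\begin{lemma}\label{lem:bottom}
If $(i,j)$ is persistent or a cusp pair of $\sigma$, then $H_{-1}(V_{i,j})\cong\Bbbk$, and every letter of reduced degree $-1$ represents a generator. This includes the case $i=0$.
\end{lemma}

\begin{proof}
Two flow lines leave each chord $c$ of index $1$. By Property \ref{pr:confine} and $1$-regularity, each of them ends at a chord of index $0$ or at an $e$-vertex, and each is rigid. So $d_1c=\pm a\pm a'$ for letters $a,a'$ of reduced degree $-1$.

Regard these letters as the vertices, and the chords $c$ as the edges, of a graph. By Lemma \ref{lem:Morse}, the homology of $V_{i,j}\otimes\Z/2$ is $\Z/2$, concentrated in degree $-1$. Hence the graph is connected, and $H_{-1}(V_{i,j})$ is generated by any one vertex. When $\Bbbk=\Z$, this cyclic group is non-zero mod $2$ and has no $2$-torsion, by the universal coefficient theorem. So it is infinite.
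\end{proof}

\begin{corollary}\label{cor:obstruction}
For $i\neq0$ and $q\geq-1$, taking the linear part gives an injection $H_q(\A_\sigma(i,j))\to H_q(V_{i,j})$. The target vanishes unless $q=-1$ and $(i,j)$ is persistent or a cusp pair.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:Morse}, each $V_{i',j'}$ occurring in $\A_\sigma(i,j)$ has homology $\Bbbk$ in degree $-1$ if the pair is persistent or a cusp pair, and is acyclic otherwise. By the K\"unneth formula, the words of length $l$ have $d_1$-homology only in degree $-l$. The length filtration is finite, so the subcomplex of words of length at least $2$ has no homology in degrees $q\geq-1$. The long exact sequence gives the injection.
\end{proof}

\section{Computation of LCH, Part 2: Vertices and edges}\label{sec:low}

The first proposition is the computation for $0$-cells from \cite[Section 5]{RS2}, which works in every dimension.

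\begin{proposition}\label{prop:vertex}
For each vertex $v$ of $\cT$ we have $da^v_{i,j}=\sum_{i\succ l\succ j}\pm a^v_{i,l}a^v_{l,j}$.
\end{proposition}

\begin{proof}
For $\sigma=v$ the only letters are the chords $a^v$, all of reduced degree $-1$. So a rigid GFT beginning at $a^v_{i,j}$ has two outputs, $a^v_{i,l}$ and $a^v_{l,j}$. Its first edge is constant, since $a^v_{i,j}$ is a local minimum. The other two edges must be the flow lines of $F_{i,l}$ and $F_{l,j}$ that start at $\pi(a^v_{i,j})$.

Conversely, for each $l$ these two flow lines stay in $N_v$ and converge to the unique critical points there. They form a GFT of formal dimension $0$.
\end{proof}

\begin{proposition}\label{prop:signs}
After changing signs of generators and the spin structure, the following hold for all sheets $i\succ j$ with $i\neq0$.
\begin{enumerate}
\item For each vertex $v$, $da^v_{i,j}=\sum_{i\succ l\succ j}a^v_{i,l}a^v_{l,j}$.
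\item For each edge $[vw]$, the class of $a^w_{i,j}$ in $H_{-1}(V_{i,j})$ equals that of $a^v_{i,j}$ if $(i,j)$ is persistent, and that of $u_{i,j}$ if $(i,j)$ is a cusp pair.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\Bbbk=\Z/2$ this is Proposition \ref{prop:vertex} and Lemma \ref{lem:bottom}. Let $\Bbbk=\Z$.

\medskip
\noindent{\bf Step 1.} \emph{Vertices.} For $i\neq0$, choose the sign of $a^v_{i,j}$ so that $a^v_{0,i}a^v_{i,j}$ has coefficient $+1$ in $da^v_{0,j}$. Then
\[
0=d^2a^v_{0,j}=\sum_{0\succ i\succ j}a^v_{0,i}\Big(\sum_{i\succ l\succ j}a^v_{i,l}a^v_{l,j}-da^v_{i,j}\Big),
\]
which proves (1).

\medskip
\noindent{\bf Step 2.} \emph{Edges.} For an edge $[vw]$, Lemma \ref{lem:bottom} defines signs by
\[
[a^w_{i,j}]=\eta^{vw}_{i,j}[a^v_{i,j}]\ \text{ for persistent pairs},\qquad [a^w_{i,j}]=\kappa^{vw}_{i,j}[u_{i,j}]\ \text{ for cusp pairs}.
\]
Let $0\succ i\succ j$ over $v$. The quadratic part of $d$ anticommutes with $d_1$, so it induces a map $H_{-1}(V_{0,j})\to H_{-1}(V_{0,i})\otimes H_{-1}(V_{i,j})$. This map takes $[a_{0,j}]$ to $[a_{0,i}]\otimes[a_{i,j}]$ at both $v$ and $w$. Therefore
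\begin{equation}\label{eq:eta}
\eta^{vw}_{i,j}=\eta^{vw}_{0,i}\,\eta^{vw}_{0,j}.
\end{equation}
Applying Lemma \ref{lem:bottom} to a triangle $[vww']$ gives
\begin{align}
\eta^{vw'}_{i,j}&=\eta^{ww'}_{i,j}\eta^{vw}_{i,j}&&\text{if $(i,j)$ is persistent},\label{eq:t1}\\
\kappa^{vw'}_{i,j}&=\eta^{ww'}_{i,j}\kappa^{vw}_{i,j}&&\text{if $(i,j)$ is a cusp pair at $v$ but not at $w$},\label{eq:t2}\\
\kappa^{vw'}_{i,j}&=\kappa^{ww'}_{i,j}&&\text{if $(i,j)$ is a cusp pair at $v$ and at $w$}.\label{eq:t3}
\end{align}

\medskip
\noindent{\bf Step 3.} \emph{A local system on $L$.} The sections over the simplices of $\cT$ triangulate $L$, and the cusp edges form a full subcomplex. So $L^\circ$ deformation retracts onto the union of the closed simplices that it contains. By (\ref{eq:t1}), assigning $\eta^{vw}_{0,j}$ to the sheet $j$ over $[vw]$ gives a $1$-cocycle on this union. It defines a rank one local system $\xi$ on $L^\circ$, with a preferred generator at each vertex.

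Consider a cusp section over a cell with barycenter $v$, and let $i$ and $j$ be the upper and lower extended sheets in its star. By (\ref{eq:eta}) and (\ref{eq:t2}), the signs $\kappa^{vw}_{i,j}$ are the values at the vertices $w$ of a single isomorphism $\xi|_i\cong\xi|_j$. By (\ref{eq:t3}), these isomorphisms agree when one cusp section is a face of another. They therefore glue $\xi$ across the cusp edges, giving a local system on $L$.

\medskip
\noindent{\bf Step 4.} \emph{Changing the spin structure.} All endpoints of generators have been moved to vertices in $L^\circ$. Multiply each path appearing in the differential by the sign of its parallel transport in $\xi$. By (S1), up to signs of generators, the result is the differential for another spin structure.

The paths in (1) are constant, so (1) is unaffected. The sign $\eta^{vw}_{i,j}$ is multiplied by $\eta^{vw}_{0,i}\eta^{vw}_{0,j}$, and $\kappa^{vw}_{i,j}$ is multiplied by itself. By (\ref{eq:eta}), all of these signs become $+1$, which proves (2).
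\end{proof}

A word of type $(i,j)$ with $i\neq0$ does not involve the sheet $0$. From now on we discard $L_0$ and its chords.

\section{Isomorphism between the cellular DGA and LCH}\label{sec:iso}

\subsection{A criterion for stable tame isomorphism}
Suppose that the generators of a DGA $\mathcal B$ are divided into an ordered list of {\bf blocks}, where the generators in one block have the same endpoints. Let $W_r$ be the $\Bbbk$-span of the $r$-th block, and let $\mathcal B_{<r}$ be the subalgebra generated by $R$ and the earlier blocks. We require that $\partial W_r\subset W_r\oplus\mathcal B_{<r}$. The $W_r$-component of $\partial$ is then a differential $\partial_r$ on $W_r$.

Suppose that $\mathcal B'$ has a corresponding list of blocks with the same endpoints. A {\bf block map} is a DGA map $\Phi:\mathcal B\to\mathcal B'$ over $R$ with $\Phi(W_r)\subset W'_r\oplus\mathcal B'_{<r}$. It induces chain maps $\Phi_r:W_r\to W'_r$. The following lemma builds on the cancellation argument of \cite{Ch} and \cite[Theorem 2.1]{RS1}.

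\begin{lemma}\label{lem:alg}
If there is a block map $\Phi$ for which every $\Phi_r$ is a quasi-isomorphism, then $\mathcal B$ and $\mathcal B'$ are stable tame isomorphic.
\end{lemma}

\begin{proof}
For each generator $y$ of $\mathcal B'$, stabilize $\mathcal B$ by a pair of generators in the corresponding block, and send these to $y$ and $\partial y$. Each $\Phi_r$ is now surjective with acyclic kernel. Since $\Bbbk$ is $\Z$ or a field, the kernel has a homogeneous basis $\{p_\alpha,\partial_rp_\alpha\}$, and $\Phi_r$ has a right inverse $s_r$ that is a chain map.

We construct, one block at a time, a DGA map $\iota:\mathcal B'\to\mathcal B$ with $\Phi\iota=\mathrm{id}$ and elements $p'_\alpha\in\ker\Phi$, such that in the $r$-th block
\[
\iota(y)\in s_r(y)+\mathcal B_{<r},\qquad p'_\alpha\in p_\alpha+\mathcal B_{<r}.
\]
The elements $\iota(y)$, $p'_\alpha$ and $\partial p'_\alpha$ then arise from the generators of $\mathcal B$ by elementary automorphisms, since invertible matrices over $\Bbbk$ are products of elementary and diagonal matrices. They exhibit $\mathcal B$ as a stabilization of $\mathcal B'$.

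Suppose that this has been done for the blocks before the $r$-th. Then $J=\ker\Phi\cap\mathcal B_{<r}$ is the ideal generated by the stabilizing pairs. It has a contraction $h$, with $\partial h+h\partial=\mathrm{id}_J$. [If the first stabilizing letter of a word is $\partial p'_\alpha$, then $h$ replaces it by $p'_\alpha$ with the Leibniz sign. Otherwise $h$ sends the word to $0$.]

For $w\in W_r$ put $w'=w-\iota(\Phi w-\Phi_rw)$, so that $\Phi w'=\Phi_rw$. This defines the elements $p'_\alpha$. Extend $\iota$ provisionally to an algebra map $\iota_0$ by $\iota_0(y)=(s_ry)'$ for $y\in W'_r$. The error $E(y)=\partial\iota_0y-\iota_0\partial y$ lies in $J$ and satisfies $\partial E(y)=-E(\partial_ry)$. Now set $\iota(y)=\iota_0(y)-hE(y)$. Then $\Phi\iota y=y$ and
\[
\partial\iota y-\iota\partial y=E(y)-\partial hE(y)+hE(\partial_ry)=0.\qedhere
\]
\end{proof}

\subsection{Subdivision}
Let $\cC(\cT)$ be the cellular DGA of $\cT$, with the formula (\ref{eq:AW}). For an open simplex $\sigma\subset e$, we move the endpoints of $x^\sigma_{i,j}$ along the sheets to the points above $b_e$.

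\begin{proposition}\label{prop:subdiv}
The DGAs $\cC(\cE)$ and $\cC(\cT)$ are stable tame isomorphic.
\end{proposition}

\begin{proof}
We first construct a continuous algebra map $s:\widehat T(\cE)\to\widehat T(\cT)$ commuting with $d$. We require that $s(X_e)$ involves only simplices in $\bar e$ and has the subdivision chain of $e$ as its linear part. For vertices, put $s(X_v)=X_v$.

Let $\dim e\geq1$, suppose that $s$ is defined on the proper faces of $e$, and begin with $s(X_e)$ equal to the subdivision chain. Put $\Delta=ds-sd$. Suppose that $\Delta(X_e)$ contains only words of length at least $l$, as is initially true for $l=2$.

We have $d\Delta(X_e)=-\Delta(dX_e)$. The right side contains only words of length greater than $l$, because $\Delta$ vanishes on proper faces and $X_e$ occurs in $dX_e$ only within products. So the length $l$ part of $\Delta(X_e)$ is a cycle for the linear differential, of degree $\dim e-2>-l$. Since $\bar e$ is a disk, the words of length $l$ have homology only in degree $-l$. Hence this cycle is a boundary, and we can remove it by changing $s(X_e)$ in length $l$. Induction on $l$ defines $s(X_e)$.

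The rule (\ref{eq:matrix}) also defines matrices $X^e_\sigma$ over $\cC(\cT)$ for all simplices $\sigma\subset\bar e$. Lemma \ref{lem:blocks} holds for them with the same proof. Define $\Psi:\cC(\cE)\to\cC(\cT)$ by $\Psi(X^e_e)=\ev_e(sX_e)$.

For every $e'\leq e$ we have $\Psi(X^e_{e'})=\ev_e(sX_{e'})$. [On the first summand in Lemma \ref{lem:blocks} this is the definition. On a $2\times2$ summand both sides are $\left(\begin{smallmatrix}0&u\\0&0\end{smallmatrix}\right)$ if $e'$ is a vertex, and $0$ otherwise.] Since $s$ commutes with $d$, it follows that $\Psi$ is a chain map.

Index blocks by triples $(e,i,j)$, ordered first by $\dim e$ and then by the number of sheets strictly between $i$ and $j$. In $\cC(\cT)$, the block $(e,i,j)$ consists of the $x^\sigma_{i,j}$ with $\sigma\subset e$. Then $\Psi$ is a block map. On each block it sends $x^e_{i,j}$ to the fundamental cycle in the simplicial chain complex of $(\bar e,\partial e)$, so Lemma \ref{lem:alg} applies.
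\end{proof}

\subsection{The comparison map}

\begin{proposition}\label{prop:compare}
The DGAs $\cC(\cT)$ and $\A$ are stable tame isomorphic.
\end{proposition}

\begin{proof}
This time index blocks by triples $(\sigma,i,j)$, ordered first by $\dim\sigma$ and then by the number of sheets strictly between $i$ and $j$. In $\cC(\cT)$ the block consists of $x^\sigma_{i,j}$ alone. In $\A$ it consists of the chords of type $(i,j)$ carried by the open simplex $\sigma$. A word in $\A_\sigma(i,j)$ is either a single chord of this block or involves only earlier blocks. So, by Proposition \ref{prop:local}, these blocks satisfy the requirement on $\partial$.

We define $\Phi:\cC(\cT)\to\A$ one block at a time, with $\Phi(x^\sigma_{i,j})\in\A_\sigma(i,j)$ of reduced degree $\dim\sigma-1$. Note that for $\sigma$, each path $u$ in (\ref{eq:matrix}) lies above $U_\sigma$ and so is one of the letters $u_{i,j}$.

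For vertices put $\Phi(x^v_{i,j})=a^v_{i,j}$. This commutes with the differentials by Proposition \ref{prop:signs} (1). If $\dim\sigma\geq1$, then
\[
\zeta=(-1)^{\mu(i)}\Phi(\partial x^\sigma_{i,j})\in\A_\sigma(i,j)
\]
is already defined, and it is a cycle of reduced degree $\dim\sigma-2$. We claim that it is a boundary.

If $\dim\sigma\geq2$, this is immediate from Corollary \ref{cor:obstruction}. If $\sigma=[vw]$, the linear part of $\zeta$ is $a^w_{i,j}-a^v_{i,j}$ for a persistent pair, $a^w_{i,j}-u_{i,j}$ for a cusp pair, and $a^w_{i,j}$ otherwise. Its class vanishes in the first two cases by Proposition \ref{prop:signs} (2), and in the third because $V_{i,j}$ is acyclic. So Corollary \ref{cor:obstruction} applies again. We choose $\Phi(x^\sigma_{i,j})$ with $d\Phi(x^\sigma_{i,j})=\zeta$. The result is a block map.

For each $(\sigma,i,j)$, the linear part of $\Phi$ is a chain map
\[
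C_{*+1}(\bar\sigma,Z_{i,j})\longrightarrow\overline V_{i,j}(\sigma).
\]
It is a quasi-isomorphism. Indeed, if $Z_{i,j}\neq\emptyset$ both sides are acyclic. Otherwise both have homology $\Bbbk$, generated by $x^{v_0}_{i,j}$ and by $a^{v_0}_{i,j}$ respectively; see Lemmas \ref{lem:Morse} and \ref{lem:bottom}.

Filter both sides by the faces $\tau\leq\sigma$ that are not contained in $Z_{i,j}$. The induced maps on the quotients are the maps of the blocks $(\tau,i,j)$. By induction on $\dim\sigma$ and the five lemma, all of these are quasi-isomorphisms. Lemma \ref{lem:alg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:subdiv} and \ref{prop:compare}, $\cC(\cE)$ is stable tame isomorphic to $\A$. This is the LCH DGA of a Legendrian isotopic to $L$, with the spin structure from Proposition \ref{prop:signs} when $\Bbbk=\Z$.
\end{proof}

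\section{Proof of Theorem \ref{thm:tL} Part 1: Construction}\label{sec:construction}

In this section we construct the sets $N_S$, a metric, and a function $\phi:M\to\R$ that increases away from each stratum. The gradient of $\phi$ is in the spirit of the radial vector fields of M.-H.~Schwartz \cite{Sc}.

\subsection{The neighborhoods $N_S$}
By \cite[Section 7]{Ma2}, the strata have tubular neighborhoods $\pi_S:T_S\to S$, with squared fiber norms $\rho_S$, such that for $S'<S$:
\begin{itemize}
\item[(C1)] $\pi_{S'}\pi_S=\pi_{S'}$ and $\rho_{S'}\pi_S=\rho_{S'}$ wherever both sides are defined; and
\item[(C2)] $(\pi_{S'},\rho_{S'})$ restricts to a submersion on $T_{S'}\cap S$.
\end{itemize}
For an open stratum, $T_S=S$ and $\rho_S=0$.

List the strata in order of increasing dimension. For each $S$ in turn, we choose an open set $C_S\subset S$ and a compact set $D_S\subset S$ containing $\bar C_S$ in its interior. We then multiply $\rho_S$ by a large constant and set
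\begin{gather*}
N_S=\{\pi_S\in\bar C_S,\ \rho_S\leq1\},\qquad N^\circ_S=\{\pi_S\in C_S,\ \rho_S<1\},\\
B_S=\{\pi_S\in D_S,\ \rho_S\leq2\},\qquad O_S=\bigcup_{S'<S}N^\circ_{S'}.
\end{gather*}
We require $C_S$ to contain $S\setminus O_S$. This set is compact because, by induction, $O_S$ is an open neighborhood of $\bar S\setminus S$. For $x\in M$ let
\[
I(x)=\{S\ :\ x\in B_S,\ \rho_S(x)\geq1\}.
\]

\begin{lemma}
If each constant is large enough, then the following hold.
\begin{itemize}
\item[(T1)] $B_S$ is a compact disk bundle over $D_S$. It meets only strata $S'\geq S$, and it meets an earlier $B_{S'}$ only if $S'<S$.
\item[(T2)] The part of $B_S$ over $D_S\setminus C_S$ lies in $O_S$.
\item[(T3)] If $x\in B_S$, $S'<S$, and one of $x$ and $\pi_S(x)$ lies in $B_{S'}$, then both lie in $T_{S'}$.
\item[(T4)] The covectors $d\rho_S$, $S\in I(x)$, are linearly independent on the tangent space at $x$ of the stratum containing $x$.
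\end{itemize}
\end{lemma}

\begin{proof}
As the constant grows, $B_S$ shrinks to the compact set $D_S$. This gives (T1)--(T3).

Assume (T4) for the earlier strata. Each $x_0\in D_S$ has a neighborhood in which the earlier members of $I(x)$ belong to $I(x_0)$, and in which the differentials of their functions $\rho_{S'}$ remain independent along $S$. So, for a large constant and any $x\in B_S$, the $d\rho_{S'}$ with $S'\in I(x)$ earlier than $S$ are independent on $T_{\pi_S(x)}S$. Near $x$ these functions are pulled back by $\pi_S$, by (T3) and (C1). Now (C2) gives (T4) with $S$ included.
\end{proof}

Let $\Sigma_S$ be the compact set $\{x\in N_S:\rho_S(x)=1\}\setminus O_S$.

\begin{proposition}\label{prop:nbhd}
Property \ref{pr:nbhd} holds. Moreover, near a point $x\in\partial N(Y)$, the set $N(Y)$ is the union of the sets $\{\rho_S\leq1\}$ over those $S\subset Y$ with $x\in\Sigma_S$.
\end{proposition}

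\begin{proof}
The open set $\bigcup_{S\subset Y}N^\circ_S$ contains $Y$. Let $x\in N(Y)$ lie outside it. By (T2), whenever $x\in N_S$ with $S\subset Y$ we have $\pi_S(x)\in C_S$ and $x\in\Sigma_S$. This gives the local description. By (T4), $N(Y)$ is the complement of an open orthant near $x$. So it is a manifold with boundary, and its interior is $\bigcup_{S\subset Y}N^\circ_S$.

Consider a non-empty intersection of sets in this open cover. By (T1) its strata form a chain; let $S$ be the largest. By (T3) and (C1), the intersection is the part of $N^\circ_S$ over an open set $C\subset S$, so it deformation retracts to $C$. Its intersection with $Y$ also deformation retracts to $C$, by (C2) and Thom's first isotopy lemma \cite{Ma2} applied to $(\pi_S,\rho_S)$. The Mayer--Vietoris sequence now shows that $Y\subset N(Y)$ is an isomorphism on homology.
\end{proof}

\subsection{The metric}

\begin{lemma}\label{lem:metric}
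There are a metric and a constant $C$ such that, for all $x\in M$ and $S\in I(x)$:
\begin{enumerate}
\item $\langle d\rho_S,d\rho_{S'}\rangle=0$ at $x$ for all other $S'\in I(x)$; and
\item $|\langle d\rho_S,y(p)-y(q)\rangle|\leq C\,|z(p)-z(q)|$ for all $p,q\in L$ above $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in M$. By compatibility, the functions $t_p$ and $f_p-f_{p'}$ of (F2) vanish near $x_0$ along the stratum of $x_0$. By (F2) and (T4), these functions and the $\rho_S$ with $S\in I(x_0)$ are part of a coordinate system near $x_0$. Shrink the chart so that $I(x)\subset I(x_0)$ on it, and consider its Euclidean metric.

Statement (1) is clear for this metric. If $p$ and $q$ are near points above $x_0$ with equal $z$-coordinates, then their height is a function of the coordinates from (F2), so the left side of (2) vanishes. Otherwise their height is bounded away from $0$. So (2) holds as well.

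Both statements are preserved by convex combinations of inner products on $T^*M$, and we finish with a partition of unity.
\end{proof}

\subsection{The function $\phi$}
Fix a smooth function $b:[0,\infty)\to[0,1]$ with $b(0)=1$, $b'<0$ on $[0,2)$, and $b=0$ on $[2,\infty)$. Choose smooth functions $m_S\geq0$ on $S$, supported in $D_S$ and equal to $1$ on $C_S$. For constants $\Lambda_S>0$ put
\[
\beta_S=\Lambda_S\,(m_S\circ\pi_S)\,b(\rho_S),\qquad\phi=-\sum_S\beta_S,\qquad\phi_{<S}=-\sum_{S'<S}\beta_{S'}.
\]
Each $\beta_S$ is smooth on $M$ and supported in $B_S$. By (T1), $\phi=\phi_{<S}-\beta_S$ near $S$.

\begin{proposition}\label{prop:phi}
For suitable $\Lambda_S$, and after a small perturbation of the $m_S$ within $C_S$, the following hold for all $S$.
\begin{enumerate}
\item $\langle d\rho_S,d\phi\rangle>0$ on $\Sigma_S$.
\item $\phi|_S$ has no critical points in any $N_{S'}$ with $S'<S$.
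\item $\phi|_S$ is a Morse function with finitely many critical points.
\end{enumerate}
\end{proposition}

\begin{proof}
First we show that $\phi_{<S}|_S$ has no critical points where it is negative. At such a point $x$, let $S'$ be the largest stratum below $S$ with $\beta_{S'}(x)>0$. By (C2) there is $w\in T_xS$ with $d\pi_{S'}(w)=0$ and $d\rho_{S'}(w)=1$, and then $d\beta_{S'}(w)<0$. The other summands that are positive at $x$ are functions of $\pi_{S'}$ near $x$. Those that vanish at $x$ are non-negative, so their differentials vanish there. Thus $d\phi_{<S}(w)>0$.

Since $\phi|_S=\phi_{<S}-\Lambda_Sm_S$ and $m_S$ has compact support, (2) holds when $\Lambda_S$ is small compared with the earlier constants.

Next, let $x\in\Sigma_S$. By (T2), $-d\beta_S$ is a positive multiple of $d\rho_S$ at $x$. Suppose that $x\in B_{S'}$ for an earlier $S'$. Then $S'<S$, and since $x\notin O_S$, (T2) shows that $\pi_{S'}(x)\in C_{S'}$ and $S'\in I(x)$. So $d\beta_{S'}$ is a multiple of $d\rho_{S'}$, which is orthogonal to $d\rho_S$. Therefore (1) holds when the later constants are small compared with $\Lambda_S$. We choose the constants in order so that all of these requirements are met.

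By (2), the critical points of $\phi|_S$ lie in the compact set $S\setminus O_S\subset C_S$. Perturbing the $m_S$ within $C_S$, in order, gives (3). Small perturbations preserve (1) and (2), since the first paragraph of the proof still applies.
\end{proof}

Let $x$ be a critical point of $\phi|_S$. In bundle coordinates $(r,s)$ near $x$, with $\pi_S=r$ and $\rho_S=|s|^2$, we have $\phi=\phi_{<S}(r)-\Lambda_Sm_S(r)b(|s|^2)$. Hence
\begin{equation}\label{eq:normal}
\partial_s\phi=\omega(r,s)\,s\quad\text{for a smooth function $\omega>0$.}
\end{equation}
So the critical points of the functions $\phi|_S$ are exactly the critical points of $\phi$ on $M$. They are non-degenerate, with the same index in $S$ as in $M$. By Proposition \ref{prop:phi} (2), a critical point in $S$ lies in the interior of $N(Y)$ if $S\subset Y$, and outside $N(Y)$ otherwise.

\section{Proof of Theorem \ref{thm:tL} Part 2: Reeb chords and barriers}\label{sec:chords}

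At each critical point $x$ of $\phi$, use (F2) to choose a vector $\nu_x$ with $dt_p(\nu_x)<0$ for all cusp points $p$ above $x$. Choose a smooth function $\theta$ on $M$ with $d\theta(x)=-\operatorname{Hess}_x\phi(\nu_x,\cdot)$ at each of these finitely many points. For $K>0$ put
\[
\psi_K=\phi+K^{-3/4}\theta.
\]
The second term pushes the critical points to the side of the cusp locus with fewer sheets.

Let $L_K$ be the Legendrian whose front is obtained from that of $L$ by $(x,z)\mapsto(x,e^{K\psi_K(x)}z)$. It is Legendrian isotopic to $L$ and has the same base projection. A pair of points with height $f$ on $L$ has height $F$ on $L_K$, where
\begin{equation}\label{eq:dF}
F=e^{K\psi_K}f,\qquad dF=e^{K\psi_K}(df+Kf\,d\psi_K).
\end{equation}
By Lemma \ref{lem:metric} (2) and Proposition \ref{prop:phi} (1), for large $K$ we have
\begin{equation}\label{eq:barrier}
\langle d\rho_S,dF\rangle\geq F\quad\text{for all pairs above $\Sigma_S$ with $F\geq0$.}
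\end{equation}

\begin{proposition}\label{prop:chords}
For large $K$, the Reeb chords of $L_K$ are non-degenerate and are in bijection with the triples $(x,p,q)$, where $x$ is a critical point of $\phi$ and $p,q\in L^\circ$ are points above $x$ with $z(p)>z(q)$. The chord has the index of $x$, and its endpoints tend to $p$ and $q$ as $K\to\infty$. In particular, Property \ref{pr:chords} holds for $L_K$, with $S(c)$ the stratum containing $x$.
\end{proposition}

\begin{proof}
Near such a triple, chords are the critical points of $\psi_K+K^{-1}\log f$. This function tends to $\phi$ in the $C^2$-topology. So there is exactly one chord nearby, and it is non-degenerate with the index of $x$.

To see that there are no other chords, consider a sequence of chords $(p_K,q_K)$ above points $x_K$, with $K\to\infty$. Passing to a subsequence, assume that they converge to a pair $(p,q)$ above a point $x$ of a stratum $S$. We must show that $(x,p,q)$ is a triple as in the statement. By (\ref{eq:dF}),
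\begin{equation}\label{eq:chord}
d\psi_K=-\frac{df}{Kf}\quad\text{at $x_K$.}
\end{equation}

\medskip
\noindent{\bf Case 1:} $z(p)>z(q)$. Then $d\psi_K(x_K)=O(K^{-1})$. So $x$ is a critical point of $\phi$, and in local coordinates
\[
x_K-x=K^{-3/4}(\nu_x+o(1)).
\]
If $p$ were a cusp point, we would have $t_p(x_K)<0$, and $L$ would have no points near $p$ above $x_K$. The same applies to $q$. Hence $p,q\in L^\circ$, as required.

\medskip
\noindent{\bf Case 2:} $z(p)=z(q)$. We derive a contradiction. If $p\neq q$, pass to a subsequence along which the signs in (F1) are constant, and let $w$ be the height $f$. We extend $w$ to a $C^1$ function near $x$ by setting $t^{3/2}=0$ for $t<0$. If $p=q$, then $p$ is a cusp point and $f=2t_p^{3/2}$, and we let $w=t_p$.

In both situations, $w$ vanishes on $S$ near $x$, $dw(x)\neq0$, and $w(x_K)>0$. Equation (\ref{eq:chord}) takes the form
\[
d\psi_K(x_K)=-\lambda_K\,dw(x_K),\qquad\text{where }\lambda_K\geq\frac1{Kw(x_K)}.
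\]
In the limit, $d\phi(x)$ is a multiple of $dw(x)$, so $x$ is a critical point of $\phi|_S$.

Write $x_K=(r_K,s_K)$ in the coordinates of (\ref{eq:normal}), and let $a=\partial_sw(x)\neq0$. Then
\[
w(x_K)=a\cdot s_K+o(|s_K|),\qquad\omega\,s_K+O(K^{-3/4})=-\lambda_K(a+o(1)).
\]
Below, $c$ denotes various positive constants. The first equation gives $\lambda_K\geq c/(K|s_K|)$, and the second gives $c\lambda_K\leq|s_K|+K^{-3/4}$. Together they imply $|s_K|\geq cK^{-1/2}$. So the term $O(K^{-3/4})$ is $o(|s_K|)$, and the second equation shows that $s_K/|s_K|\to-a/|a|$. The first equation now gives $w(x_K)<0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:tL} Part 3: Transversality}\label{sec:trans}

Fix $K$ so that (\ref{eq:barrier}) and Proposition \ref{prop:chords} hold, and let $g_0$ be the metric of Lemma \ref{lem:metric}. By Theorem \ref{thm:Ek}, there are $1$-regular pairs $(\tL,g)$ arbitrarily $C^\infty$-close to $(L_K,g_0)$.

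We may assume that $\tL$ has the same base projection as $L_K$. Indeed, by (F1) and (F2), $\pi|_L$ is a fold map whose fold locus is immersed with normal crossings. Such a map is stable \cite[Chapter III, Section 4]{GG}, and the diffeomorphisms relating it to a nearby map can be taken close to the identity \cite{Ma1}. We pull back $\tL$ and $g$ by these diffeomorphisms.

Thus $F$ and $dF$ are functions on the fixed compact space $L\times_ML$ that depend continuously on the perturbation. The inequality (\ref{eq:barrier}) need not survive where $F$ is small. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:short}
There are $c,\delta_0>0$ with the following property, for all $(\tL,g)$ close to $(L_K,g_0)$. A descending path with initial height at most $\delta\leq\delta_0$ has length at most $2\sqrt\delta/c$.
\end{lemma}

\begin{proof}
We claim that $|dF|\geq c\sqrt F$ whenever $0\leq F\leq\delta_0$. Away from the diagonal of $L\times_ML$ this follows from compactness, because $F$ and $dF$ have no common zeros there when the Legendrian is embedded.

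For $p$ close to $q$, their distance in $L$ is $O(|dF|)$, since the Lagrangian projection is an immersion. Integrating in local coordinates along a short path in $\tL$ gives
\[
F=\int_q^p(y-y(q))\,dx=O(|dF|^2).
\]
These estimates are uniform under small perturbations, which proves the claim. Along a flow line, $F$ decreases at the rate $|dF|$ per unit length. So the length of the path is at most $\int_0^\delta(c\sqrt t)^{-1}dt$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:tL}]
Property \ref{pr:nbhd} is Proposition \ref{prop:nbhd}. Choose $\epsilon>0$ so that, for every $\sigma$, the closed $2\epsilon$-neighborhood $N^+_\sigma$ of $N(\bar\sigma)$ with respect to $g_0$ lies in $U_\sigma$. Next choose $\delta\leq\delta_0$ so that $2\sqrt\delta/c<\epsilon$ and Property \ref{pr:barrier} (1) holds for $L_K$. Finally, take a $1$-regular pair $(\tL,g)$ sufficiently close to $(L_K,g_0)$.

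Property \ref{pr:chords} persists because the chords of $L_K$ are non-degenerate, and Property \ref{pr:barrier} (1) persists by compactness. By (\ref{eq:barrier}), we still have $\langle d\rho_S,dF\rangle>0$ for all pairs above $\Sigma_S$ with $F\geq\delta$. Together with the description of $\partial N(Y)$ in Proposition \ref{prop:nbhd}, this gives Property \ref{pr:barrier} (2).

A descending path that starts in $N(\bar\sigma)$ therefore stays there as long as its height is at least $\delta$. By Lemma \ref{lem:short}, the rest of the path stays in $N^+_\sigma$.

It remains to check the positivity in Property \ref{pr:confine}, which holds for $L_K$. Away from the cusp edges it persists by compactness. Near a cusp edge, in fixed coordinates in which the base projection is $(t,x')\mapsto(t^2,x')$, the height between the two sides is $t^3$ times a smooth function. This function depends continuously on the perturbation and is positive for $L_K$. So positivity persists there too, and the upper sides of the cusp edges are unchanged.
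\end{proof}

\end{document}
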